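\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Pivot}{\textsc{Pivot}}
\newcommand{\Pruned}{\textsc{Pruned Pivot}}
\newcommand{\Cluster}{\textsc{cluster}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Pruned Pivot by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Pruned{} algorithm for correlation clustering runs the recursive form of \Pivot{} from each node, and makes the node a singleton if the recursion reaches $k$ calls. Dalirrooyfard, Makarychev, and Mitrovi\'c proved that it is a $(3+O(1/k))$-approximation, using two supermartingales on families of paths. We give a short proof that keeps one counter per node and counts triples of nodes in two ways. Its only probabilistic ingredient is that any two unprocessed nodes are equally likely to come next. The proof improves the factor from $3+4/\floor{k/2}$ to $3+3/\floor{k/2}$. It also yields the sharp bound on the number of query paths, and with it a short proof of constant expected update time in the fully dynamic setting.
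\end{abstract}

\section{Introduction}

In Correlation Clustering~\cite{BBC04}, every pair of objects is labeled similar or dissimilar, and one seeks a partition that contradicts as few labels as possible. The \Pivot{} algorithm of Ailon, Charikar, and Newman~\cite{ACN08} repeatedly picks a random unclustered object and groups it with the unclustered objects similar to it. Its expected cost is at most three times the optimum.

\Pivot{} is sequential, and the cluster of one node may depend on much of the input. Behnezhad, Charikar, Ma, and Tan~\cite{BCMT22} showed that it can be cut off after $O(1/\eps)$ parallel rounds at a loss of $\eps$ in the approximation factor. Chakrabarty and Makarychev~\cite{CM23} showed that each node may instead ignore all but $O(1/\eps)$ of its neighbors. Dalirrooyfard, Makarychev, and Mitrovi\'c~\cite{DMM24} then proved that a budget of $k=O(1/\eps)$ recursive calls per node \emph{in total} suffices. Their algorithm, \Pruned{}, has fast implementations in the dynamic, massively parallel (MPC), and local computation (LCA) models. This paper gives a simpler analysis of it.

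\subsection{Our Contributions}

Our main result is a new proof of the approximation guarantee~\cite[Theorem~4.1]{DMM24}, with a smaller constant.

\begin{theorem}[Approximation]\label{thm:main}
For every graph and every integer $k\ge2$,
\[
\E\,\cost(\Pruned)\le\Big(1+\frac1{\floor{k/2}}\Big)\,\E\,\cost(\Pivot)\le\Big(3+\frac3{\floor{k/2}}\Big)\opt .
\]
\end{theorem}

The theorem follows from two identities (Lemma~\ref{lem:key}), which are proved together by one double count. The same identities give both parts of the main technical result of~\cite[Theorem~4.10]{DMM24}. The paths in the statement are defined in Section~\ref{sec:paths}. They play no role in our proof of Theorem~\ref{thm:main}.

\begin{theorem}[Query paths]\label{thm:paths}
The expected number of query paths that begin with a given directed edge is at most $1/2$. The expected number of expensive paths is at most twice the expected number of edges cut by \Pivot.
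\end{theorem}

The first bound is $2$ in~\cite{DMM24}; the sharp value $1/2$ is due to~\cite{DMM26}. Finally, we reprove the dynamic result of~\cite{DMM24} with a simpler data structure, in which plain lists replace the buckets and search trees.

\begin{theorem}[Fully dynamic correlation clustering]\label{thm:dynamic}
Against an oblivious adversary, the output of \Pruned{} can be maintained in $O(k)$ expected time per edge insertion or deletion. Taking $k=2\lceil3/\eps\rceil$ gives a $(3+\eps)$-approximation with expected update time $O(1/\eps)$.
\end{theorem}

\subsection{Comparison to prior work}

To our knowledge, the only previous proof that \Pruned{} is a $(3+O(1/k))$-approximation is the original one~\cite{DMM24}. It charges each edge lost in pruning to many \emph{expensive extended query paths}. To count those, it introduces \emph{dangerous paths}, determines how each kind of path can arise from another in one step, and verifies by cases that a potential is a supermartingale.

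The recursion itself goes back to Nguyen and Onak~\cite{NO08}. Yoshida, Yamamoto, and Ito~\cite{YYI09} proved that running it from all nodes takes at most $|E|$ recursive calls in expectation, and the analysis in~\cite{BCMT22} builds on their argument. The recent paper~\cite{DMM26} gives a simpler proof of this bound, again through dangerous paths and a supermartingale. It does not treat the approximation guarantee, which requires a bound in terms of the \emph{cut} edges rather than all edges.

Several of our ingredients come from these works. Settling times, queries, and call counts are taken from~\cite{DMM24}. Counters that grow as neighbors are processed appear in~\cite{CM23}, and symmetry among the nodes of a triple underlies the analysis in~\cite{ACN08}. The potentials of~\cite{CM23,DMM24,DMM26} all exploit the balance that we use: a node with many unsettled neighbors is costly, but it is also likely to be settled soon.

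What is new is to write this balance as an exact identity between counters, separately for two types of triples. The contribution of the counters on cut edges then appears on both sides and cancels. Thus we need no path families, potential functions, or stopping-time arguments.

\section{Preliminaries}

The input is a graph $G=(V,E)$ on $n$ nodes whose edges are the similar pairs. The cost of a clustering is the number of edges between clusters plus the number of non-adjacent pairs inside clusters, and $\opt$ is the minimum cost. We write $N(u)$ for the set consisting of $u$ and its neighbors. Each edge $\{u,v\}$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$.

Let $x_1,\dots,x_n$ be a uniformly random ordering of $V$, and put $\pi(x_t)=t$. At step $t$, \Pivot{} \emph{processes} $x_t$. If $x_t$ is not yet clustered, it becomes a \emph{pivot}, and the unclustered nodes of $N(x_t)$ form a new cluster. Let $p(u)$ be the pivot of the cluster of $u$; it is the earliest pivot in $N(u)$. We say that $u$ is \emph{settled} at step $\sigma(u)=\pi(p(u))\le\pi(u)$.

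``Time $t$'' means the moment just before step $t$. So at time $t$ a node $u$ is \emph{unprocessed} if $\pi(u)\ge t$, and \emph{unsettled} if $\sigma(u)\ge t$. Every unsettled node is unprocessed.

An edge or arc with ends $u,v$ is \emph{cut} if $\sigma(u)\ne\sigma(v)$, that is, if \Pivot{} separates its ends. Let $K$ be the number of cut edges, and let $d(u)$ be the number of \emph{uncut} edges at $u$. We use the classical analysis of \Pivot{} in the following form, whose proof is recalled in Appendix~\ref{app:acn}.

\begin{lemma}[\cite{ACN08}]\label{lem:acn}
$\frac32\,\E K=\E\,\cost(\Pivot)\le3\,\opt$.
\end{lemma}

\section{Recursive and Pruned Pivot}

The following procedure returns $p(u)$, by induction on $\pi(u)$.
\begin{quote}
$\Cluster(u)$: Scan the nodes $v\in N(u)$ in increasing order of $\pi$. If $v=u$, return $u$. Otherwise call $\Cluster(v)$, and if that call returns $v$, return $v$.
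\end{quote}
The scan ends at $p(u)$. Hence $\Cluster(u)$ directly calls, or \emph{queries}, exactly the nodes of
\[
Q(u)=\{v\in N(u)\setminus\{u\}:\pi(v)\le\sigma(u)\},
\]
all of which precede $u$. Answers are not cached, so the total number of recursive calls satisfies
\begin{equation}\label{eq:calls}
c(u)=\sum_{v\in Q(u)}\big(1+c(v)\big).
\end{equation}

\Pruned{} runs $\Cluster(u)$ for each node $u$ and aborts the run on its $k$-th recursive call. Thus the run is aborted exactly when $c(u)\ge k$, and in that case $u$ is \emph{unlucky} and becomes a singleton. All other nodes are grouped by $p(u)$.

\section{Sequential Analysis}

The output of \Pruned{} refines that of \Pivot. Its cost therefore exceeds that of \Pivot{} by at most $R$, the number of uncut edges with an unlucky endpoint. By Lemma~\ref{lem:acn}, Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}\label{lem:pruning}
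For $k\ge2$, we have $\E R\le\frac32\,\E K/\floor{k/2}$.
\end{lemma}

\subsection{Counters}

We replace the $1$ in~\eqref{eq:calls} by a fixed weight $\lambda(v,u)\ge0$ on each arc. Lemma~\ref{lem:pruning} needs only $\lambda\equiv1$; other weights are used only for Theorem~\ref{thm:paths}. Define
\[
c(u)=\sum_{v\in Q(u)}\big(\lambda(v,u)+c(v)\big),
\qquad
c_t(u)=\sum_{v\in Q(u),\ \pi(v)<t}\big(\lambda(v,u)+c(v)\big).
\]
Note that $c_t(u)=c(u)$ for $t\ge\pi(u)$. One can view $c_t(u)$ as the value at time $t$ of a counter: it starts at $0$, and step $t$ adds $\lambda(x_t,u)+c_t(x_t)$ to the counter of every unsettled neighbor $u$ of $x_t$. In particular, $c_t(u)$ is determined by $x_1,\dots,x_{t-1}$.

Let $a(u)=c_{\sigma(u)}(u)$ be the counter of $u$ just before $u$ is settled. The only query of $u$ that $a(u)$ can omit is the query to $p(u)$. Hence
\begin{equation}\label{eq:split}
c(u)=\begin{cases}
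a(u)&\text{if $u$ is a pivot,}\\
a(u)+\lambda(p(u),u)+a(p(u))&\text{otherwise.}
\end{cases}
\end{equation}
The following lemma controls both counters on the right.

\begin{lemma}\label{lem:key}
For all weights $\lambda$,
\begin{align}
\E\sum_{u\in V}(d(u)+2)\,a(u)&=\E\sum_{\text{cut arcs }(v,u)}\lambda(v,u),\label{eq:open}\\
\E\sum_{\text{non-pivots }u}(d(u)+1)\,a(p(u))&=\E\sum_{u\in V}d(u)\,a(u).\label{eq:closed}
\end{align}
\end{lemma}

We first deduce Lemma~\ref{lem:pruning}, and then prove Lemma~\ref{lem:key} in Section~\ref{sec:key}.

\subsection{Charging Pruned Edges to Counters}

\begin{proof}[Proof of Lemma~\ref{lem:pruning}]
Take $\lambda\equiv1$. Then every $a(u)$ is even, by induction on $\pi(u)$. Indeed, $a(u)$ is a sum of terms $1+c(v)$ over earlier non-pivots $v$, and each such term equals $2+a(v)+a(p(v))$ by~\eqref{eq:split}.

For an uncut edge $e=\{u,w\}$ in the cluster of a pivot $p$, let $s(e)$ be the sum of $a$ over the \emph{set} $\{u,w,p\}$. If $u$ or $w$ is unlucky, then $s(e)\ge k-1$ by~\eqref{eq:split}, and so $s(e)\ge2\floor{k/2}$ by parity. A non-pivot $u$ lies on $d(u)-1$ uncut edges that avoid its pivot. Therefore
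\[
2\floor{k/2}\,R\le\sum_{\text{uncut }e}s(e)
=\sum_{u}d(u)\,a(u)+\frac12\sum_{\text{non-pivots }u}(d(u)-1)\,a(p(u)).
\]
By~\eqref{eq:closed}, the right side has expectation at most $\frac32\,\E\sum_u d(u)a(u)$. There are $2K$ cut arcs, so by~\eqref{eq:open} this is at most $3\,\E K$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

\begin{proof}
Consider triples $(v,u,w)$ in which $(v,u)$ is an arc and $w\in N(u)$; we allow $w=u$ and $w=v$. A triple is \emph{active} at time $t$ if $v$ is unprocessed and $u,w$ are unsettled. An active triple is \emph{closed} if $v$ is unsettled and $w\in N(v)$, and \emph{open} otherwise. At time $t$, give a closed triple the value $c_t(v)$ and an open triple the value $\lambda(v,u)+c_t(v)$.

Whether a triple is active at time $t$, its type, and its value are all determined by $x_1,\dots,x_{t-1}$. Given these nodes, $x_t$ is uniform among the unprocessed nodes, which for an active triple include both $v$ and $w$. Summing over all times and triples, we obtain, for each of the two types,
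\begin{equation}\label{eq:swap}
\E\big[\text{total value of active triples with }x_t=v\big]
=\E\big[\text{total value of active triples with }x_t=w\big].
\end{equation}
We now list the triples on each side.

\begin{itemize}
\item \emph{Left side: $x_t=v$.} Here $t=\pi(v)$, so the value is computed with $c_t(v)=c(v)$. The triple is active if and only if $v\in Q(u)$ and $\pi(v)\le\sigma(w)$. It is closed if and only if step $t$ settles $w$, that is, $\pi(v)=\sigma(w)$, or equivalently $v=p(u)=p(w)$.

\item \emph{Right side: $x_t=w$.} Since $w$ is unsettled, it becomes a pivot and settles $u$. So $t=\sigma(u)$ and $w=p(u)$, and there is exactly one active triple for each arc $(v,u)$ with $\pi(v)\ge\sigma(u)$. It is closed if and only if step $t$ settles $v$, that is, the arc is uncut. The arcs left out, those with $\pi(v)<\sigma(u)$, are all cut.
\end{itemize}

\noindent\emph{Closed triples.} On the left, each non-pivot $u$ contributes $d(u)+1$ triples, one for each $w\in N(u)$ in its cluster, and each has value $c(p(u))=a(p(u))$. On the right, each uncut arc $(v,u)$ contributes $c_{\sigma(u)}(v)=a(v)$. Thus~\eqref{eq:swap} is exactly~\eqref{eq:closed}.

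\medskip
\noindent\emph{Open triples.} On the left, fix $u$ and $w\in N(u)$. The values $\lambda(v,u)+c(v)$, over all $v\in Q(u)$ with $\pi(v)<\sigma(w)$, add up to $c_{\sigma(w)}(u)$. Separating the terms with $w=u$ and renaming the others, the total is
\begin{equation}\label{eq:left}
\sum_u a(u)+\sum_{\text{all arcs }(v,u)}c_{\sigma(u)}(v).
\end{equation}
On the right, every cut arc $(v,u)$ contributes $\lambda(v,u)+c_{\sigma(u)}(v)$, except for those with $\pi(v)<\sigma(u)$. For these exceptions $c_{\sigma(u)}(v)=c(v)$, so their missing terms add up to $\sum_u a(u)$. The total is
\begin{equation}\label{eq:right}
\sum_{\text{cut arcs }(v,u)}\big(\lambda(v,u)+c_{\sigma(u)}(v)\big)-\sum_u a(u).
\end{equation}
Equate the expectations of~\eqref{eq:left} and~\eqref{eq:right}. The terms $c_{\sigma(u)}(v)$ of the cut arcs cancel, and those of the uncut arcs sum to $\sum_v d(v)a(v)$. What remains is~\eqref{eq:open}.
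\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Query Paths}\label{sec:paths}

A \emph{query path} is a sequence $(u_0,\dots,u_L)$, $L\ge1$, with $u_{i-1}\in Q(u_i)$ for $1\le i\le L$. Let $\calQ(y,z)$ be the set of query paths that begin with the arc $(y,z)$. An \emph{expensive path} is a query path whose first edge is cut, followed by one more edge, which is uncut. Let $\calX$ be the set of expensive paths. It contains every expensive extended query path in the sense of~\cite{DMM24}.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $\lambda$ be $1$ on the arc $(y,z)$ and $0$ elsewhere. Then $c(u)$ counts the paths of $\calQ(y,z)$ that end at $u$, and~\eqref{eq:split} gives
\[
|\calQ(y,z)|=\sum_u a(u)+\sum_{\text{non-pivots }u}a(p(u))+\one[p(z)=y].
\]
Every non-pivot has $d(u)\ge1$. So by~\eqref{eq:closed} and then~\eqref{eq:open}, the two sums together have expectation at most
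\[
\tfrac12\,\E\sum_u(d(u)+2)\,a(u)=\tfrac12\Pr[(y,z)\text{ is cut}].
\]
The events $p(z)=y$ and $p(y)=z$ are equally likely, since each says that a specified endpoint is processed while both are unsettled. They are disjoint, and each leaves the edge uncut. Hence $\Pr[p(z)=y]\le\frac12\Pr[(y,z)\text{ is uncut}]$, and $\E|\calQ(y,z)|\le\frac12$.

For the second claim take $\lambda\equiv1$, and let $m(u)$ count the query paths that end at $u$ and whose first edge is cut. For $v\in Q(u)$, the arc $(v,u)$ is cut exactly when $v$ is a non-pivot. So
\[
m(u)=\sum_{v\in Q(u)}\big(\one[v\text{ is a non-pivot}]+m(v)\big).
\]
The set $Q(u)$ contains one pivot if $u$ is a non-pivot, and none otherwise. Induction on $\pi(u)$ therefore gives $2m(u)=c(u)-\one[u\text{ is a non-pivot}]$. By~\eqref{eq:split},
\[
2|\calX|=2\sum_u d(u)\,m(u)=\sum_u d(u)\,a(u)+\sum_{\text{non-pivots }u}d(u)\,a(p(u)).
\]
By Lemma~\ref{lem:key}, each of the last two sums has expectation at most $2\,\E K$.
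\end{proof}

\section{MPC and LCA}

The MPC and LCA implementations in~\cite{DMM24} depend on the analysis only through the approximation guarantee, so Theorem~\ref{thm:main} applies to them unchanged. We recall their outline. A pruned run reads at most $k+1$ adjacency lists, which takes $O(k\Delta)$ probes in a graph of maximum degree $\Delta$. The run also stays within distance $k$ of its starting node in the digraph that joins each node to its $k$ earliest neighbors. For fixed $k$ this ball has constant size, and repeated doubling collects it in $O(\log k)$ MPC rounds.

\section{Fully Dynamic Algorithm under Oblivious Adversary}

We prove Theorem~\ref{thm:dynamic}. The graph starts empty on a fixed node set, and $\pi$ is drawn once. Since the adversary is oblivious, the graph at each moment is independent of $\pi$. A hash table locates the records of an edge in $O(1)$ expected time.

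\paragraph{Neighbor lists.}
Each node keeps an unsorted doubly linked list of its neighbors and a sorted list of the $k$ earliest ones (or all of them, if there are fewer). Every neighbor scanned costs a call, so the sorted lists suffice to carry out a pruned run in $O(k)$ time.

An insertion updates the lists in $O(k)$ time. So does a deletion, unless the deleted neighbor is in the sorted list, in which case we also scan the unsorted list for a replacement. At a node of degree $D$, this scan takes $O(D)$ time and occurs with probability at most $k/D$. The expected time is thus $O(k)$.

\paragraph{Updates.}
As in~\cite{DMM24}, each node $w$ stores its output and the at most $k+1$ nodes that its pruned run visits, including $w$. Each node $z$ stores a doubly linked list $L(z)$ of the nodes whose runs visit $z$. With cross pointers, we can \emph{refresh} $w$, that is, redo its run and correct these lists, in $O(k)$ time.

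Suppose that $\{y,z\}$ is inserted or deleted, where $\pi(y)<\pi(z)$. Let $G^+$ and $G^-$ be the graphs with and without this edge. We test whether the pruned run from $z$ in $G^+$ calls $y$ directly from $z$. If it does, we take a copy of $L(z)$ and refresh all its nodes in the updated graph. Otherwise we refresh nothing.

\paragraph{Correctness.}
The scan of $N(y)$ never reaches $z$. So the runs from a node $w$ in $G^+$ and $G^-$ coincide until the former calls $y$ from $z$. In particular, they agree up to the first visit to $z$, and $L(z)$ is the same set in both graphs. If the run from $w$ does call $y$ from $z$, then $w\in L(z)$. The test also succeeds in that case, because the run from $z$ reaches this call having spent no more of its budget than the run from $w$. Hence every run that changes is refreshed.

\paragraph{Running time.}
If the test succeeds, then $y\in Q(z)$ in $G^+$. For each $w\in L(z)$, the call stack at the first visit to $z$ then gives a query path $(y,z,\dots,w)$ in $G^+$. Distinct nodes $w$ give distinct paths, so at most $|\calQ(y,z)|$ nodes are refreshed. Summing over the two orientations of the edge, Theorem~\ref{thm:paths} bounds the expected number of refreshes by $1$. The update therefore takes $O(k)$ expected time. \qed

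\appendix

\section{The Cost of Pivot}\label{app:acn}

\begin{proof}[Proof of Lemma~\ref{lem:acn}, following~\cite{ACN08}]
A \emph{bad triangle} is a set $T$ of three nodes spanning exactly two edges. For $v\in T$, consider the event that $v$ is processed while all of $T$ is unsettled. Its probability $q_T$ is the same for the three choices of $v$.

\Pivot{} errs on a pair $\{u,w\}$ exactly when the first pivot to settle $u$ or $w$ forms a bad triangle with them. So it errs on this pair with probability $\sum_{T\supset\{u,w\}}q_T$, and this sum is at most $1$. Summing over all pairs gives $\E\,\cost(\Pivot)=3\sum_Tq_T$, and summing over edges gives $\E K=2\sum_Tq_T$.

An optimal clustering errs on at least one pair in every bad triangle. Summing the inequality $\sum_{T\supset\{u,w\}}q_T\le1$ over the pairs on which it errs gives $\sum_Tq_T\le\opt$.
\end{proof}

\end{document}
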